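\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{corollary}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ov}{\overline}
\def\<{\langle}
\def\>{\rangle}
\renewcommand{\phi}{\varphi}

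\title{An odd order theorem for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $\F$ be a saturated fusion system over a finite $p$-group $S$. We prove that $\F$ is solvable if $\Out_\F(S)$ has odd order. Thus, whenever $\F$ is exotic, or simple with $|S|>p$, the group $S$ has an $\F$-automorphism of order two. No restriction is placed on $S$. As a consequence, Thompson's theorem on self-normalizing Sylow subgroups, previously known for fusion systems when $p\geq 5$, holds also for $p=3$. The proof combines an amalgam argument inside a linking locality with a pushing up theorem for arbitrary saturated fusion systems.
\end{abstract}

\maketitle

\section{Introduction}

Saturated fusion systems have a normal structure theory modelled on that of finite groups. Its foundations are due to Aschbacher \cite{Asc11}. Chermak's localities \cite{Che13} have made it possible to extend the theory considerably, for instance by the product constructions of Chermak and Henke \cite{CH} and of Henke \cite{Hen21}. Much of the motivation comes from the wish to understand the simple systems. At odd primes these include many exotic examples, and classifications are available when the underlying $p$-group is restricted, as in \cite{GP,vB}. Here we prove a property shared by all of them: a non-solvable fusion system over $S$ at an odd prime contains an automorphism of $S$ of order two. This can be viewed as a counterpart of the theorem of Feit and Thompson.

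\smallskip

Let us recall what is known about groups with small Sylow normalizers. Let $S\neq 1$ be a Sylow $p$-subgroup of a finite group $G$. Thompson proved that $O^p(G)\neq G$ if $p\geq 5$ and $N_G(S)/C_G(S)$ is a $p$-group; see \cite{Gla}. D\'iaz, Glesser, Mazza and Park \cite{DGMP} carried this over to saturated fusion systems, again for $p\geq 5$. The underlying results on control of transfer are not available for $p=3$. For groups, the classification of finite simple groups gives much more. Guralnick, Malle and Navarro \cite{GMN} determined the possible composition factors of $G$ when $p$ is odd and $N_G(S)=S$. Guralnick, Navarro and Tiep \cite{GNT} did so when $|N_G(S)|$ is odd, and Xu and Zhou \cite{XZ} when the automizer of $S$ has odd order. These proofs inspect the list of simple groups, and no such list exists for fusion systems.

\smallskip

Our approach is local, and it has two independent parts. The first concerns normalizers of normal subgroups of $S$. As in \cite{Hen21}, it pays to work in a locality, where these normalizers are finite groups with a common Sylow subgroup. Recall from \cite{Hen19} that a locality $(\L,\Delta,S)$ is a \emph{linking locality} if $\F_S(\L)$ is saturated, $\F_S(\L)^{cr}\subseteq\Delta$, and each group $G=N_\L(P)$ with $P\in\Delta$ has \emph{characteristic $p$}, that is, $C_G(O_p(G))\leq O_p(G)$.

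\begin{Th}\label{T:Loc}
Let $p$ be odd, and let $(\L,\Delta,S)$ be a linking locality with $S\neq 1$ such that $\Delta$ contains every non-trivial normal subgroup of $S$. If $|N_\L(S)|$ is odd, then there is $1\neq Y\unlhd S$ with $N_\L(X)\subseteq N_\L(Y)$ for all $1\neq X\unlhd S$.
\end{Th}

The proof uses ideas from the project of Meierfrankenfeld, Stellmacher and Stroth \cite{MSS}: the choice of a maximal $p$-reduced subgroup, and the counting argument behind the $qrc$-lemma. For $p=3$ we meet nearly quadratic action in the sense of \cite{MS}. Other parts of that project are being transferred to localities by Henke and Salati \cite{HS}.

\smallskip

A fusion system need not be generated by the normalizers of normal subgroups of $S$. The second part shows what happens when these normalizers lie in a proper saturated subsystem. We write $\Omega Z(S)$ for $\Omega_1(Z(S))$.

\begin{Th}\label{T:Push}
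Let $p$ be odd, and let $\F$ be a saturated fusion system over $S\neq 1$. Suppose that some proper saturated subsystem of $\F$ contains $N_\F(X)$ for all $1\neq X\unlhd S$. Then $\Aut_\F(S)$ is transitive on the non-trivial elements of $\Omega Z(S)$.
\end{Th}

Situations of this kind were studied by Aschbacher \cite{Asc10} and Henke \cite{Hen11}, who locate natural $SL_2(q)$-modules in local subsystems and obtain classifications for $p=2$. The difficulty in Theorem~\ref{T:Push} is to transport such information from a small subgroup up to $S$, through local subsystems that may have components. We do this with an elementary lemma on linear groups, Lemma~\ref{L:Linear}.

\smallskip

Following Aschbacher, $\F$ is \emph{solvable} if $S$ has a series of strongly closed subgroups with abelian factors. Our main result reads as follows.

\begin{Th}\label{T:Main}
Let $p$ be odd, and let $\F$ be a saturated fusion system over a finite $p$-group $S$. If $|\Out_\F(S)|$ is odd, then $\F$ is solvable. In particular, $\F=\F_S(G)$ for a finite group $G$ of characteristic $p$ in which $|N_G(S)|$ is odd.
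\end{Th}

So $|\Out_\F(S)|$ is even if $\F$ is exotic, and also if $O_p(\F)=1\neq S$. In block theory, the theorem says that a $p$-block with odd inertial index has a solvable fusion system. The prime $2$ must be excluded, as $|\Out_\F(S)|$ is then always odd. Products of normal subsystems with subgroups give a relative version.

\begin{corollary}\label{C:Normal}
Let $p$ be odd, let $\F$ be a saturated fusion system over $S$, and let $\E$ be a non-solvable normal subsystem of $\F$ over $T$. Then there is an involution $t\in\Aut_\F(S)$ with $[S,t]\leq T$ and $t|_T\in\Aut_\E(T)$.
\end{corollary}

Finally, we obtain Thompson's theorem at all odd primes, with a stronger conclusion for $p\geq 5$.

\begin{corollary}\label{C:Thompson}
Let $p$ be odd, and let $\F$ be a saturated fusion system over $S\neq 1$ such that $\Aut_\F(S)$ is a $p$-group. Then $O^p(\F)\neq\F$. If $p\geq 5$, then $\F$ is the fusion system of a solvable group.
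\end{corollary}

The proofs depend on the classification of finite simple groups through the results quoted from \cite{BHS,Che04,GMN,GNT}. We apply these only to sections of models of constrained fusion systems. Nothing is assumed about the simple fusion systems involved in $\F$.

\section{The proof of Theorem~\ref{T:Loc} and results on quadratic action}

\subsection{Basic background}

Throughout, $p$ is an odd prime. All groups and modules are finite, and maps act on the right. For a group or module $V$ we write $V^\#$ for its set of non-trivial elements. We use the standard facts on coprime action and on the generalized Fitting subgroup, as found in \cite{KS}.

An element or subgroup $A$ is \emph{quadratic} on an $\Fp$-module $V$ if $[V,A,A]=0$. A quadratic subgroup of $GL(V)$ is an elementary abelian $p$-group. We write $J(S)$ for the subgroup generated by the elementary abelian subgroups of maximal order in $S$. The replacement theorem \cite[Section~9.2]{KS} gives the following.
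\begin{equation}\label{E:Replace}
\parbox{0.85\textwidth}{If $V\unlhd S$ is elementary abelian and $[V,J(S)]\neq 1$, then some $A\leq S$ is quadratic on $V$ and satisfies $1\neq|V:C_V(A)|\leq|A:C_A(V)|$.}
\end{equation}
If $q=p^f$ with $f$ odd, then a quasisimple group $K$ with $K/Z(K)\cong L_2(q)$ is a quotient of $SL_2(q)$. Moreover, an automorphism of $K$ of order $p$ which is not inner is conjugate to a field automorphism \cite[Proposition~4.9.1]{GLS}.

\begin{lemma}\label{L:Quad}
Let $H\leq GL(V)$, let $a\in H^\#$ be quadratic on $V$, and let $K$ be a component of $H$.
\begin{itemize}
\item[(a)] If $a$ normalizes but does not centralize an $r$-subgroup $R$ of $H$, where $r\neq p$, then $p=3$, $r=2$ and $R$ is non-abelian.
\item[(b)] $K^a=K$.
\item[(c)] If $[K,a]\neq 1$, then $p$ divides $|K/Z(K)|$. If moreover $p\geq 5$, then $K/Z(K)$ is of Lie type in characteristic $p$.
\item[(d)] Suppose $[K,a]\neq 1$ and $K/Z(K)\cong L_2(q)$, where $q=p^f$ with $f$ odd. Then $a$ induces an inner automorphism on $K$, $K\cong SL_2(q)$, and every non-trivial composition factor of $K$ on $V$ is a natural module.
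\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $O_p(R\<a\>)=1$, so $R\<a\>$ involves $SL_2(p)$ by \cite[Theorem~3.8.3]{Gor}. This gives (a).

Let $r\neq p$ be an odd prime dividing $|K/Z(K)|$, and let $R_0$ be a Sylow $r$-subgroup of $K$. If $K^a\neq K$, then $\<R_0^{\<a\>}\>$ contradicts (a). So (b) holds.

Part (c) follows from the classification of quadratic pairs \cite[Theorem~A]{Che04}, which for $p\geq 5$ goes back to Thompson. It is applied to a composition factor of $K\<a\>$ on $V$ on which $K$ acts non-trivially.

In (d), a field automorphism of order $p$ acts non-trivially on an $r$-subgroup of a split torus, where $r$ is a primitive prime divisor of $p^f-1$. Here $r$ is odd, so by (a) the element $a$ induces an inner automorphism. Thus $K\<a\>$ is the product of $K$ with a central $p$-subgroup, and $a$ acts on each composition factor as a root element of $K$. By Steinberg's tensor product theorem, a root element has a Jordan block of size at least $3$ on every irreducible module other than the trivial and the natural one.
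\end{proof}

\subsection{Groups with odd Sylow normalizers}

Call $G$ an \emph{$\O$-group} if the normalizers of its Sylow $p$-subgroups have odd order. Quotients of $\O$-groups are $\O$-groups.

\begin{theorem}[{\cite[Theorem~A]{GNT}}]\label{T:GNT}
Let $K$ be a non-abelian composition factor of an $\O$-group, with $p$ dividing $|K|$. Then $K$ has cyclic Sylow $p$-subgroups, or $K\cong L_2(p^f)$ with $p^f\equiv 3\pmod 4$.
\end{theorem}

In this subsection and the next we assume the following.

\begin{hypothesis}\label{H}
$G$ is an $\O$-group with $O_p(G)=1$, $S$ is a Sylow $p$-subgroup of $G$, and $V$ is a faithful $\Fp G$-module.
\end{hypothesis}

\begin{lemma}\label{L:Comp}
Let $K$ be a component of $G$. Suppose that $[K,a]\neq 1$ for some quadratic element $a$, or that $p=3$ and $3$ divides $|K|$. Then $K/Z(K)\cong L_2(p^f)$ with $f$ odd.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Quad}(c) and Theorem~\ref{T:GNT}, we only need to exclude the case that $p=3$ and $K$ has non-trivial cyclic Sylow $3$-subgroups. In that case let $D=\<K^S\>$ and $T=S\cap D$. By Burnside's transfer theorem, $N_K(T\cap K)$ inverts $T\cap K$. So some element of $N_D(T)/C_D(T)$ inverts $T$, and this element is fixed by $S$. As $N_D(T)/T$ is a $3'$-group, coprime action yields $g\in N_D(T)$ of even order with $[g,S]\leq T$. Then $g\in N_G(S)$, a contradiction.
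\end{proof}

Let $E$ be the subgroup generated by the involutions in $Z(F^*(G))$. Write $V=\bigoplus V_\lambda$ for the decomposition into non-zero weight spaces, with $\lambda\in\Hom(E,\{\pm1\})$. Each $V_\lambda$ is $F^*(G)$-invariant. For $e\in E$ let $\supp(e)$ be the set of these weights $\lambda$ with $\lambda(e)=-1$.

\begin{lemma}\label{L:Parity}
Let $e\in E^\#$. Then $\supp(e)$ contains distinct weights $\lambda$ and $\mu=\lambda^s$ with $s\in S$. For any such pair, $\mu^s\notin\{\lambda,\mu\}$.
\end{lemma}

\begin{proof}
The element $\prod_{s\in S}e^s$ centralizes $S$, so it is trivial. Since $|S|$ is odd, evaluating at a weight $\lambda$ shows that $\supp(e)$ meets the $S$-orbit of $\lambda$ in an even number of points. The last statement holds because $s$ has odd order.
\end{proof}

\begin{lemma}\label{L:Three}
Let $K\cong SL_2(q)$ be a component of $G$, with $q$ a power of $p$, all of whose non-trivial composition factors on $V$ are natural. Then there are at least three such factors.
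\end{lemma}

\begin{proof}
Let $e$ be the involution in $Z(K)$, and choose $\lambda,\mu,s$ as in Lemma~\ref{L:Parity}. If the assertion fails, then $\supp(e)=\{\lambda,\mu\}$, and $V_\lambda$ and $V_\mu$ are natural modules. So both $K$ and $K^s$ act irreducibly on $V_\mu$. By Schur's lemma they do not commute, whence $K^s=K$. Then $e^s=e$ and $\mu^s\in\supp(e)$, a contradiction.
\end{proof}

\begin{proposition}\label{P:Quad}
Let $1\neq A\leq S$ be quadratic on $V$.
\begin{itemize}
\item[(a)] $|V:C_V(A)|\geq|A|^3$.
\item[(b)] If $A\unlhd S$, then $p=3$. Moreover, there are $A_1\leq A$ of index $3$ and $x\in C_{O_2(G)}(A_1)$ such that $D=\<A,A^x\>\cap O_2(G)$ satisfies $\dim[V,D]\geq 4$.
\end{itemize}
\end{proposition}

\begin{proof}
We shall find an $A$-invariant subgroup $K=[K,A]\neq 1$ such that, with $A_1=C_A(K)$ and $V_K=[V,K]$,
\begin{equation}\label{E:K}
V=V_K\oplus C_V(K)\quad\mbox{and}\quad|V_K:C_{V_K}(A)|\geq|A:A_1|^3.
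\end{equation}
This implies (a). Indeed, $[V_K,A_1]$ is $K$-invariant and centralized by $A$. So it is centralized by $K=[K,A]$, and is therefore $0$. Hence $|V:C_V(A)|\geq|A:A_1|^3\,|V:C_V(A_1)|$, and we can use induction on $|A|$. Note that $A$ acts faithfully on $F^*(G)$.

\smallskip

\emph{Case 1: $A$ does not centralize some component $K$ of $G$.} By Lemmas~\ref{L:Quad} and~\ref{L:Comp}, $K\cong SL_2(q)$, the group $A$ induces inner automorphisms on $K$, and the non-trivial composition factors are natural. In particular $|A:A_1|\leq q$. The involution in $Z(K)$ gives the decomposition in \eqref{E:K}, and Lemma~\ref{L:Three} gives $|V_K:C_{V_K}(A)|\geq q^3$.

We claim that $A$ is not normal in $S$ in this case. Otherwise, for each $K'\in K^S\setminus\{K\}$, some $a\in A$ centralizes neither $K$ nor $K'$. If the central involutions of $K$ and $K'$ both inverted some $V_\lambda$, then over $\ov{\mathbb F}_p$ the group $KK'\<a\>$ would have a composition factor which is a tensor product of two $2$-dimensional modules. On this factor $a$ has a Jordan block of size $3$, which is impossible. So the central involutions of the groups in $K^S$ have disjoint supports. Their product is an involution centralizing $S$, a contradiction.

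\smallskip

\emph{Case 2: $A$ centralizes every component.} By Lemma~\ref{L:Quad}(a), $p=3$ and $A$ acts faithfully on $R=O_2(G)$. Let $R_0$ be minimal among the $RA$-invariant subgroups of $R$ not centralized by $A$, and put $R_1=[R_0,R]\Phi(R_0)$ and $K=[R_0,A]$. Then $A$ centralizes $R_1$ and is irreducible on $R_0/R_1$. So $|A:A_1|=3$. Fix $a\in A\setminus A_1$.

The group $\<A^R\>$ contains $K$ and centralizes $R_1$. For $k\in K$ and $r\in R$, the commutator $[k,r]$ lies in $R_1\cap\<A^R\>$, so it is central in $\<A^R\>$. It follows that $R$ centralizes $[K,K]$. As $K$ is non-abelian by Lemma~\ref{L:Quad}(a), there is an involution $e\in K\cap E$.

Choose $\lambda,\mu,s$ as in Lemma~\ref{L:Parity}. Being quadratic, $a$ normalizes every weight space. The subspaces $V_\lambda$ and $V_\mu$ lie in $V_K$, and $a$ acts non-trivially on both because $K=[K,a]$.

Suppose that $|V_K:C_{V_K}(a)|\leq 9$. Then $V_K=V_\lambda\oplus V_\mu$, and $a$ induces a transvection on each summand. We claim that both summands have dimension $2$. The group induced by $K\<a\>$ on $V_\lambda$ is generated by the conjugates of $a$ and has Sylow $3$-subgroups of order $3$. Two such conjugates generating different subgroups induce $SL_2(3)$ on the plane $P$ spanned by their centres. So every $1$-subspace of $P$ is the centre of a conjugate of $a$. If $b$ is any conjugate of $a$, then its axis contains the centre of a conjugate $b'$ whose centre lies in $P$. Then $b$ and $b'$ generate a $3$-group on $V_\lambda$, so they have the same centre. Since the centres span $V_\lambda$, we get $V_\lambda=P$. The same argument applies to $V_\mu$.

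Hence $K$ and $K^s$ both induce $O_2(SL(V_\mu))\cong Q_8$ on $V_\mu$. As $\mu^s\notin\{\lambda,\mu\}$, every other weight space is centralized by $K$ or by $K^s$. So $[K,K^s]$ is generated by an involution which inverts $V_\mu$ and centralizes all other weight spaces. This involution lies in $E$, contrary to Lemma~\ref{L:Parity}. Thus \eqref{E:K} holds, and (a) is proved.

For (b), we are in Case 2. As $K$ is not the union of two proper subgroups, there is $x\in K$ such that $[a,x]$ acts non-trivially on both $V_\lambda$ and $V_\mu$. The group $D$ is generated by the $\<a\>$-conjugates of $[a,x]$, and $D=[D,a]$. So $[V_\lambda,D]$ and $[V_\mu,D]$ both have dimension at least $2$.
\end{proof}

\subsection{The prime $3$}

\begin{lemma}\label{L:Near}
Let $p=3$, and let $B\leq S$ be elementary abelian of order $3^n$. Suppose there are subspaces $Z<V_1<V$ with $|V:V_1|=3$ such that
\begin{itemize}
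\item[(i)] $[V,B]\leq V_1$, $[V_1,B]\leq Z$ and $[Z,B]=0$;
\item[(ii)] for each $v\in V\setminus V_1$, the map $b\mapsto[v,b]+Z$ is a bijection $B\to V_1/Z$.
\end{itemize}
Then $n\leq 1$.
\end{lemma}

\begin{proof}
Assume $n\geq 2$. The hypotheses give $|V:C_V(B)|\leq 3^{n+1}$ and $C_V(b)\leq V_1$ for all $b\in B^\#$. They also give $V=W+Z$ for every $B$-invariant subspace $W\not\leq V_1$.

We show first that there is no $B$-invariant subgroup $D=[D,B]\neq 1$ with $B_1:=C_B(D)\neq 1$ which is of one of the following two types.
\begin{itemize}
\item[(1)] $D$ is a $3'$-group and $|B:B_1|=3$.
\item[(2)] $D$ is a central product of quasisimple groups, permuted transitively by $B$, with simple quotients $L_2(3^f)$, $f$ odd.
\end{itemize}
Suppose $D$ exists. By Thompson's $A\times B$-lemma, $D$ acts non-trivially on $C_V(B_1)$, and $B$ is quadratic on this subspace of $V_1$. In case (1) put $D_0=D$. In case (2), Lemma~\ref{L:Quad} shows that $D\cong SL_2(3^f)$, that $B$ induces inner automorphisms on $D$, and that $C_V(B_1)$ has a natural composition factor; here put $D_0=Z(D)$. In both cases
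\[|C_V(B_1):C_V(B)|\geq|B:B_1|,\quad\mbox{and so}\quad|V:C_V(B_1)|\leq 3|B_1|.\]
The decomposition $V=[V,D_0]\oplus C_V(D_0)$ is $DB$-invariant. The group $B$ does not centralize $[V,D_0]$, since $D=[D,B]$. So $V\neq C_V(D_0)+Z$, and thus $C_V(D_0)\leq V_1$. Hence $[V,D_0]\not\leq V_1$ and $V=[V,D_0]+Z$. Therefore $[V,B_1,B_1]$ is a $D$-invariant subspace of $[V,D_0]$. It is centralized by $B$, hence by $D$, and so it is $0$. Thus $B_1$ is quadratic on $V$, and we have contradicted Proposition~\ref{P:Quad}(a).

Since $B$ is not cyclic, the absence of type (1) shows that $B$ centralizes every $B$-invariant $3'$-subgroup of $G$. So there is a component $K$ of order divisible by $3$ with $[K,B]\neq 1$. By Lemma~\ref{L:Comp}, $K/Z(K)\cong L_2(3^f)$ with $f\geq 3$ odd. The absence of type (2) shows that $B$ is faithful on $\<K^B\>$.

Suppose $K^b\neq K$ for some $b\in B$, and put $K_0=\{kk^bk^{b^2}\colon k\in K\}$. Then $C_B(K_0)=\<b\>\neq B$, so $\<K_0^B\>$ is of type (2), a contradiction. Hence $B$ normalizes $K$.

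Suppose some $b\in B$ induces a field automorphism on $K$. Then $C=C_K(b)$ is isomorphic to $SL_2(3^{f/3})$ or $L_2(3^{f/3})$. As $\Out(K)$ has cyclic Sylow $3$-subgroups, some element of $B^\#$ acts on $K$ as an element of order $3$ in $C$. If $f>3$, then $C$ is of type (2). If $f=3$, then $B$ does not centralize $O_2(C)$. Both are impossible.

So $B$ induces inner automorphisms on $K$, and $n\leq f$. Fix $b\in B^\#$. It acts on each composition factor of $K$ as a root element, and $\dim[V,b]\leq f+1$.

Let $W$ be a non-trivial composition factor which is not natural. Over $\ov{\mathbb F}_3$ it is a sum of $d$ Galois conjugates of a tensor product of $k$ non-trivial twisted restricted modules, where $d$ divides $f$ and $kd\geq f$. Let $c$ be the rank of $b-1$ on this tensor product, so that $\dim[W,b]=dc$. If $d=f$, then $c\geq 2$ and $dc>f+1$. If $d<f$, then $k\geq 3$. The tensor cube of a Jordan block of size $2$ has blocks of sizes $3,3,2$, so $c\geq 5\cdot 2^{k-3}\geq k+2$. Again $dc>f+1$.

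Hence all non-trivial composition factors are natural. Now Lemma~\ref{L:Three} gives $\dim[V,b]\geq 3f$, a final contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{T:Loc}}

For $1\neq X\unlhd S$, the group $N_\L(X)$ has characteristic $p$ and has $S$ as a Sylow $p$-subgroup. Every subgroup of it containing $S$ is an $\O$-group.

Consider the pairs $(Y,H)$ in which $1\neq Y\unlhd S$ is elementary abelian, $S\leq H\leq N_\L(Y)$ and $O_p(H/C_H(Y))=1$. One such pair is $(\Omega Z(S),S)$. Choose one with $Y$ maximal. By the Frattini argument we may assume that $H$ normalizes $C_S(Y)$, and then $O_p(H)=C_S(Y)$. Proposition~\ref{P:Quad}(a) gives
\begin{equation}\label{E:Ratio}
|Y:C_Y(A)|\geq|A:C_A(Y)|^3\quad\mbox{for all $A\leq S$ quadratic on $Y$.}
\end{equation}

\emph{Step 1: $N_\L(J(S))\subseteq N_\L(Y)$.} By \eqref{E:Replace} and \eqref{E:Ratio} we have $J(S)\leq C_S(Y)$. So $J(S)=J(C_S(Y))$, and $H\leq G:=N_\L(J(S))$. Then $O_p(G)\leq O_p(H)$ centralizes $Y$. Hence $Y^*=\<Y^G\>\leq Z(O_p(G))$ is elementary abelian.

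Let $G_0$ be the preimage of $O_p(G/C_G(Y^*))$. The normal subgroup $G_0\cap H$ of $H$ induces a $p$-group on $Y$, so it centralizes $Y$. Therefore $G_0=C_G(Y^*)(S\cap G_0)$ centralizes $Y$, and so it centralizes $Y^*$. Thus $(Y^*,G)$ is one of our pairs, and $Y^*=Y$ by maximality.

\smallskip

Now fix $1\neq X\unlhd S$, and put $P=N_\L(X)$ and $Q=O_p(P)$.

\smallskip

\emph{Step 2: $Y\leq Q$.} Suppose not. The group $\ov P=P/Q$ is faithful on $V=Q/\Phi(Q)$, and $1\neq\ov Y\unlhd\ov S$ is quadratic on $V$. So Proposition~\ref{P:Quad}(b) applies, and $p=3$. We get a subgroup $Y_1$ of index $3$ in $Y$ containing $Y\cap Q$, and an element $x\in P$, with the following properties. If $L=\<Y,Y^x\>$, then $\ov L=\ov YD$ for a normal $2$-subgroup $D$ of $\ov L$, both $\ov x$ and $D$ centralize $\ov{Y_1}$, and $\dim[V,D]\geq 4$.

Choose $x$ with these properties so that $L$ is minimal. By Sylow's theorem, $\ov Y^{\ov x}$ is conjugate to $\ov Y$ under $D$. So we may assume that $x\in L$.

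Put $B=Y_1^x$ and $Z=Y_1\cap B$. Then $Z\leq Z(L)$. The group $Y_1Q=BQ$ is normalized by $L$, and it normalizes $Y$ and $Y^x$. Hence $[Y,BQ]\leq Y\cap Y_1Q=Y_1$, and similarly $[Y^x,Y_1Q]\leq B$. It follows that $Y_1B$ is normalized by $LQ$, that $[Y_1,B]\leq Z$, and that $[Q,L]\leq Y_1B$.

Let $v\in Y\setminus Y_1$. The map $b\mapsto[v,b]Z$ is a homomorphism $B\to Y_1/Z$. If $b$ is in its kernel, then $bZ$ is centralized by $Y$ and by $Y^x$, and hence by $x$. So $b\in Y_1\cap B=Z$. As $|B|=|Y_1|$, the map induces a bijection $B/Z\to Y_1/Z$. In particular $C_B(Y)=Z$.

Write $|B:Z|=3^n$. The image of $Y_1B\cap Q$ in $V$ contains $[V,D]$, while $D$ centralizes the image of $Z\cap Q$. So $3^{2n}=|Y_1B:Z|\geq 3^4$. This contradicts Lemma~\ref{L:Near}, applied to $H/C_H(Y)$ acting on $Y$.

\smallskip

\emph{Step 3: $P\subseteq N_\L(Y)$.} Put $W=\<Y^P\>\leq Q$. For $x\in P$, the groups $Y$ and $Y^x$ are normal in $Q$, so each is quadratic on the other. Applying \eqref{E:Ratio} to $Y^x$ and to $Y^{x^{-1}}$, we see that each of the indices $|Y:C_Y(Y^x)|$ and $|Y^x:C_{Y^x}(Y)|$ is at least the cube of the other. Hence $W$ is elementary abelian.

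If $J(S)$ centralizes $W$, then $P=C_P(W)N_P(J(S))$ by the Frattini argument, and we are done by Step 1. So assume otherwise. By \eqref{E:Replace} there is $A\leq S$, quadratic on $W$, with
\[|W:C_W(A)|\leq m:=|A:C_A(W)|\quad\mbox{and}\quad m>1.\]
Let $R$ be the intersection of $S$ with the preimage of $O_p(P/C_P(W))$, and put $A_0=A\cap R$. Apply Proposition~\ref{P:Quad}(a) to the direct sum of the $P$-chief factors in $W$. As $A_0$ is the kernel of $A$ on this module, we get $|A:A_0|^3\leq|W:C_W(A)|\leq m$.

On the other hand, $P=C_P(W)N_P(R)$. So $W=Y^{x_1}\cdots Y^{x_k}$ with all $x_i\in N_P(R)$. Put $W_i=Y^{x_1}\cdots Y^{x_i}$ and $A_i=C_{A_0}(W_i)$. The subgroup $A_{i-1}$ centralizes $W_{i-1}$. Applying \eqref{E:Ratio} to $A_{i-1}^{x_i^{-1}}\leq S$, we obtain
\[|W_i:C_{W_i}(A_0)|\geq|Y^{x_i}:C_{Y^{x_i}}(A_{i-1})|\,|W_{i-1}:C_{W_{i-1}}(A_0)|\geq|A_{i-1}:A_i|^3\,|W_{i-1}:C_{W_{i-1}}(A_0)|.\]
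Hence $|A_0:C_A(W)|^3\leq|W:C_W(A_0)|\leq m$. Multiplying the two estimates gives $m^3\leq m^2$, a contradiction. \qed

\section{Some results on linear groups and closed subsystems}

\subsection{A lemma on linear groups}

Let $G$ be a group and $U$ an $\Fp G$-module. We call $u\in U^\#$ \emph{singular} if $p$ divides $|C_G(u)|$.

\begin{lemma}\label{L:Linear}
Let $U_0$ be a proper subspace of $U$ which contains no singular vector. If $C_G(U_0)$ is transitive on $(U/U_0)^\#$, then all singular vectors are conjugate under $G$.
\end{lemma}

\begin{proof}
We may assume that $U_0\neq 0$ and that there is a singular vector $u$. Then $K=C_G(U_0)$ is a $p'$-group. So $U=Z\oplus U_0$, where $K$ is transitive on $Z^\#$. Let $(Z_i,U_i,K_i)$, $i\in I$, be the $G$-conjugates of $(Z,U_0,K)$, and let $\pi_i\colon U\to Z_i$ be the projection with kernel $U_i$.

Let $\Omega$ be the orbit of $u$, and let $W$ be its span. For $\omega\in\Omega$ and $j\in I$ we have $\omega\pi_j\neq 0$, and so
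\begin{equation}\label{E:Coset}
(\omega-\omega\pi_j)+Z_j^\#\subseteq\Omega.
\end{equation}
In particular $Z_j\leq W$ and $\Omega\pi_j=Z_j^\#$.

Suppose $Z_j\pi_i\neq 0$. Choose $\omega\in\Omega$ with $\omega\pi_i\in Z_j\pi_i$, and put $\omega_0=\omega-\omega\pi_j$. The set $\{z\in Z_j\colon(\omega_0+z)\pi_i=0\}$ is non-empty, and by \eqref{E:Coset} it equals $\{0\}$. So $\pi_i$ is injective on $Z_j$, and $\omega_0\pi_i=0$. It follows that $Z_j\pi_i=Z_i$, so the argument applies to every $\omega\in\Omega$. Hence $\pi_i=\pi_j\pi_i$ on $W$. Comparing dimensions gives $W\cap U_i=W\cap U_j$.

Now choose $J\subseteq I$ such that each of the subspaces $W\cap U_i$ occurs exactly once with $i\in J$. By the previous paragraph, $Z_j\leq U_i$ for distinct $i,j\in J$. The intersection of all $W\cap U_i$ is a $G$-invariant subspace of $U_0$. If it were non-zero, it would contain a singular vector. So it is $0$, and $W=\bigoplus_{j\in J}Z_j$.

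The group generated by the $K_j$ with $j\in J$ is transitive on the vectors all of whose coordinates are non-zero. Hence
\[\Omega=\Bigl(\sum_{i\in I}Z_i\Bigr)\setminus\bigcup_{i\in I}U_i,\]
which does not depend on $u$.
\end{proof}

\subsection{Groups of characteristic $p$}

For a Sylow $p$-subgroup $S$ of $G$, let $C(G,S)$ be the subgroup generated by the normalizers of the non-trivial characteristic subgroups of $S$. We need the following part of the local $C(G,T)$-theorem of Bundy, Hebbinghaus and Stellmacher. Recall that $p$ is odd.

\begin{theorem}[{\cite{BHS}}]\label{T:BHS}
Let $G$ be a group of characteristic $p$ with $C(G,S)\neq G$. Then there are pairwise commuting subgroups $G_1,\dots,G_r$, permuted by $G$, such that $G=C(G,S)G_1\cdots G_r$ and the following hold for each $i$.
\begin{itemize}
\item[(a)] $G_i=O^p(G_i)$ and $[\Omega Z(S),G_i]\neq 1$.
\item[(b)] $G_i/O_p(G_i)\cong SL_2(q_i)'$ for some power $q_i$ of $p$.
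\item[(c)] If $W_i=\Omega Z(O_p(G_i))$, then $W_i/C_{W_i}(G_i)$ is a natural module for $G_i/O_p(G_i)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{L:Block}
Let $G$ be a group of characteristic $p$, let $C(G,S)\leq M<G$, and put $U=\Omega Z(S)$. Then there is $U_0<U$ such that $C_G(U_0)\not\leq M$ and $N_G(S)\cap C_G(U_0)$ is transitive on $(U/U_0)^\#$.
\end{lemma}

\begin{proof}
Choose notation in Theorem~\ref{T:BHS} so that $G_1\not\leq M$ and $G_1^S=\{G_1,\dots,G_k\}$. Put $D=G_1\cdots G_k$ and $W=\Omega Z(O_p(G))$, so that $U\leq W$. Since $G_i=O^p(G_i)$ is subnormal in $G$, it is normalized by $O_p(G)$, and $O_p(G_i)\leq O_p(G)$. Hence $[W,G_i]\leq W_i$.

Let $t_i\in G_i$ be an involution which is central modulo $O_p(G_i)$, and put $V_i=[W,t_i]$. Then $W=V_i\times C_W(t_i)$ is a $G_i$-invariant decomposition. We have $[C_W(t_i),G_i]\leq C_{W_i}(t_i)\leq C_W(G_i)$, so $G_i=O^p(G_i)$ centralizes $C_W(t_i)$. By (a) and (c), $V_i$ is a natural module, and so $G_i$ is transitive on $V_i^\#$. As the $G_i$ commute, $W=V\times C_W(D)$ with $V=V_1\times\dots\times V_k$.

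Thus $U=C_V(S)\times U_0$, where $U_0=C_U(D)$. Since $S$ permutes $V_1,\dots,V_k$ transitively, all coordinates of an element of $C_V(S)^\#$ are non-trivial. So any two such elements are conjugate in $DS$. By Burnside's fusion argument they are conjugate in $N_{DS}(S)$. Finally, $DS$ centralizes $U_0$.
\end{proof}

\subsection{Closed subsystems}

We follow \cite{AKO} for fusion systems. An intersection of saturated subsystems need not be saturated, so our induction uses the following weaker property.

\begin{definition}
Let $\F$ be saturated over $S$. A subsystem $\N$ over $S$ is \emph{closed} in $\F$ if it contains every $\phi\in\Hom_\F(P,S)$ such that $\phi|_{P_0}\in\N$ for some $\F$-centric subgroup $P_0$ with $O_p(\F)\leq P_0\leq P$.
\end{definition}

\begin{lemma}\label{L:Closed}
Let $\F$ be saturated over $S$.
\begin{itemize}
\item[(a)] Every saturated subsystem over $S$ is closed in $\F$.
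\item[(b)] Let $\N$ be closed in $\F$, and let $X\leq S$ be fully normalized. If $X\unlhd S$ or $O_p(\F)=1$, then $\N\cap N_\F(X)$ is closed in $N_\F(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Let $\N$ be saturated, and let $\phi,P,P_0$ be as in the definition. Passing up a chain of normalizers, we may assume $P_0\unlhd P$. By the extension axiom in $\N$, the map $\phi|_{P_0}$ extends to some $\phi'\in\Hom_\N(P,S)$. By \cite[Proposition~A.8]{BLO}, $\phi$ and $\phi'$ differ by conjugation with an element of $Z(P_0)$. So $\phi\in\N$.

\textbf{(b)} Put $\H=N_\F(X)$. Then $XO_p(\F)\leq O_p(\H)$. So it is enough to show that an $\H$-centric subgroup $P_0\geq X$ is $\F$-centric. Given $\phi\in\Hom_\F(P_0,S)$, there is $\chi\in\Hom_\F(N_S(X\phi),S)$ with $X\phi\chi=X$. Then $\phi\chi$ lies in $\H$, so $C_S(P_0\phi)\chi\leq P_0\phi\chi$.
\end{proof}

\section{The proof of Theorem~\ref{T:Push}}

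We prove a stronger statement which is suited to induction.

\begin{proposition}\label{P:Push}
Let $\F$ be saturated over $S\neq 1$, and put $U=\Omega Z(S)$. Let $\N\neq\F$ be a closed subsystem which contains $N_\F(C)$ for every non-trivial characteristic subgroup $C$ of $S$. Then there is $U_0<U$ such that $C_\F(U_0)\not\subseteq\N$ and $C_{\Aut_\F(S)}(U_0)$ is transitive on $(U/U_0)^\#$.
\end{proposition}

\begin{proof}
We use induction, first on $|S|$ and then on the number of morphisms of $\F$. Put $Q=O_p(\F)$. Suppose $X\unlhd S$ is such that $\H=N_\F(X)$ is different from $\F$ and not contained in $\N$. By Lemma~\ref{L:Closed}(b), induction applies to $\H$ and $\N\cap\H$, and gives the assertion. So we may assume that
\begin{equation}\label{E:Parabolic}
N_\F(X)\subseteq\N\quad\mbox{whenever $X\unlhd S$ and $X\not\leq Q$.}
\end{equation}

\emph{Case 1: $C_S(Q)\leq Q$.} By the model theorem \cite[Theorem~III.5.10]{AKO}, $\F=\F_S(G)$ for a group $G$ of characteristic $p$ with $O_p(G)=Q$. Let $M$ be the group of all $g\in G$ with $c_g|_Q\in\N$. Then $C(G,S)\leq M$. Since $\N$ is closed, $\F_S(M)\subseteq\N$, and so $M\neq G$. The subgroup $U_0$ from Lemma~\ref{L:Block} has the required properties.

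\smallskip

\emph{Case 2: $Q\neq 1$ and $C_S(Q)\not\leq Q$.} Put $R=QC_S(Q)$, so that $N_\F(R)\subseteq\N$ by \eqref{E:Parabolic}. Let $\H$ be the $\Aut_S(Q)$-normalizer of $Q$ in $\F$. It is a saturated subsystem over $S$ by \cite[Theorem~I.5.5]{AKO}, and $Q\leq O_p(\H)$.

Let $\phi\in\Hom_\F(P,S)$ with $Q\leq P$. By the extension axiom, $(\phi|_Q)^{-1}$ extends to a morphism $\chi\colon(P\phi)R\to S$. Then $\chi\in N_\F(R)$ and $\phi\chi\in\H$. This has two consequences. First, $\H\not\subseteq\N$. Second, if $P$ is $\H$-centric, then $\chi$ maps $C_S(P\phi)\leq R$ into $P\phi\chi$, so $P$ is $\F$-centric. Hence $\N\cap\H$ is closed in $\H$. By induction we may assume that $\H=\F$, that is,
\[\Aut_\F(Q)=\Aut_S(Q).\]

For $Q\leq P\leq S$, let $\kappa(P)$ be the kernel of the map $\Aut_\F(P)\to\Aut(P/Q)$. A $p'$-element of $\kappa(P)$ centralizes $Q$ and $P/Q$. So $\kappa(P)$ is a normal $p$-subgroup of $\Aut_\F(P)$.

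Put $\ov\F=\F/Q$ and $\ov S=S/Q$. Let $\ov\N$ be the subsystem of $\ov\F$ induced by the morphisms of $\N$ between overgroups of $Q$. By \eqref{E:Parabolic}, $\ov\N$ contains $N_{\ov\F}(\ov X)$ for all $1\neq\ov X\unlhd\ov S$.

We check that $\ov\N\neq\ov\F$. By Alperin's fusion theorem, there is an essential subgroup $P$ and some $\alpha\in\Aut_\F(P)$ not in $\N$. Then $Q\leq P$ and $\kappa(P)\leq\Inn(P)$. So the map induced by $\alpha$ is not in $\ov\N$.

We check that $\ov\N$ is closed. Let $P_0\geq Q$ be such that $\ov{P_0}$ is $\ov\F$-centric. Then $P_0$ is $\F$-centric. If $P_0$ is fully normalized, then $\kappa(P_0)\leq\Aut_S(P_0)$, and an element of $S$ centralizing $\ov{P_0}$ lies in $P_0$. So $\kappa(P_0)\leq\Inn(P_0)$, and by conjugation this holds for every such $P_0$. Therefore a morphism $P_0\to S$ of $\F$ lies in $\N$ as soon as the induced map lies in $\ov\N$. As $\N$ is closed, so is $\ov\N$.

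Induction now applies to $\ov\F$ and $\ov\N$. The subgroup it provides is normal in $\ov S$, and its centralizer is not contained in $\ov\N$, so it is trivial. Thus $\Aut_\F(S)$ is transitive on $\Omega Z(\ov S)^\#$.

Put $U_0=U\cap Q$. Then $C_\F(U_0)=\F$, and $U_0\neq U$ because $N_\F(U)\subseteq\N$. So $UQ/Q$ is a non-trivial $\Aut_\F(S)$-invariant subgroup of $\Omega Z(\ov S)$. Hence it is the whole of this group, and $U_0$ is as required.

\smallskip

\emph{Case 3: $Q=1$.} By Alperin's fusion theorem there is a fully normalized subgroup $X\neq 1$ with $N_\F(X)\not\subseteq\N$. Choose $X$ so that $T=N_S(X)$ has maximal order. Then $T<S$ by \eqref{E:Parabolic}. Another application of the fusion theorem gives
\begin{equation}\label{E:Large}
\Hom_\F(P,S)\subseteq\N\quad\mbox{whenever $|P|\geq|T|$.}
\end{equation}
Let $1\neq C\leq S$ with $|N_S(C)|>|T|$. There is $\phi\in\Hom_\F(N_S(C),S)$ such that $C\phi$ is fully normalized. Then $\phi\in\N$ by \eqref{E:Large}, and $N_\F(C\phi)\subseteq\N$ by the choice of $X$. So
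\begin{equation}\label{E:Normalizer}
N_\F(C)\subseteq\N\quad\mbox{whenever $C\neq 1$ and $|N_S(C)|>|T|$.}
\end{equation}
This applies to all non-trivial characteristic subgroups of $T$. By Lemma~\ref{L:Closed}(b), we may therefore use induction for $\H=N_\F(X)$ and $\N\cap\H$. With $W=\Omega Z(T)$, we obtain $W_0<W$ such that $C_\H(W_0)\not\subseteq\N$ and $C_{\Aut_\H(T)}(W_0)$ is transitive on $(W/W_0)^\#$.

Regard $W$ as a module for $G=\Out_\F(T)$. We claim that $W_0$ contains no singular vector. Suppose that $w\in W_0^\#$ is fixed by an element of order $p$ in $G$. By the Sylow axiom, there is $\phi\in\Hom_\F(T,S)$ such that $T\phi$ is fully normalized and this element is carried into $\Out_S(T\phi)$. Then $C_S(w\phi)>T\phi$. So $N_\F(\<w\phi\>)\subseteq\N$ by \eqref{E:Normalizer}, and $\phi\in\N$ by \eqref{E:Large}. Conjugating back by $\phi$ gives $C_\H(W_0)\subseteq\N$, a contradiction.

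Since $C_S(T)\leq C_S(X)\leq T$, we have $U\leq W$ and $\Out_S(T)\cong N_S(T)/T\neq 1$. So every element of $U^\#$ is singular. By Lemma~\ref{L:Linear}, all elements of $U^\#$ are $\F$-conjugate. They are central in $S$, so by the extension axiom they are conjugate under $\Aut_\F(S)$. The assertion holds with $U_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Push}]
The given subsystem $\N$ contains $N_\F(S)$, so it is a subsystem over $S$. It is closed by Lemma~\ref{L:Closed}(a). Let $U_0$ be as in Proposition~\ref{P:Push}. Then $U_0\unlhd S$ and $N_\F(U_0)\not\subseteq\N$, so $U_0=1$.
\end{proof}

\section{Fusion systems with odd automizer}

\subsection{Reminder of some background}

Let $\F$ be saturated over $S$. If $\F/O_p(\F)$ is solvable, then so is $\F$. A solvable system is constrained, and hence is the fusion system of a group of characteristic $p$; see \cite[Chapter~15]{Asc11} and \cite[Section~II.12]{AKO}.

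A fully normalized subgroup $X$ is subcentric if and only if $N_\F(X)$ is constrained. There is a linking locality $(\L,\F^s,S)$ over $\F$ whose objects are the subcentric subgroups, and $N_\F(X)=\F_{N_S(X)}(N_\L(X))$ for each fully normalized object $X$; see \cite{Hen19}. As $N_\L(S)$ has characteristic $p$, we have $N_\L(S)/S\cong\Out_\F(S)$.

\subsection{The proof of Theorem~\ref{T:Main}}

Let $\F$ be a non-solvable saturated fusion system with $|\Out_\F(S)|$ odd, chosen with as few morphisms as possible. Then $S\neq 1$. Put $Q=O_p(\F)$. The group $\Out_{\F/Q}(S/Q)$ is a quotient of $\Out_\F(S)$, so minimality forces $Q=1$.

Let $1\neq X\unlhd S$. Then $N_\F(X)$ is a proper saturated subsystem over $S$, and it satisfies the hypothesis. So it is solvable, and hence constrained. Thus $X$ is subcentric.

Theorem~\ref{T:Loc} therefore applies to the subcentric linking locality over $\F$. It yields $1\neq Y\unlhd S$ such that $N_\F(X)\subseteq N_\F(Y)$ for all $1\neq X\unlhd S$. The subsystem $N_\F(Y)$ is saturated, and it is proper because $Q=1$.

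By Theorem~\ref{T:Push}, $\Out_\F(S)$ is transitive on $\Omega Z(S)^\#$. This set has even cardinality, since $p$ is odd. This contradiction proves that $\F$ is solvable. For a group $G$ of characteristic $p$ with $\F=\F_S(G)$ we have $N_G(S)/S\cong\Out_\F(S)$, which gives the last assertion. \qed

\subsection{The proofs of Corollaries~\ref{C:Normal} and \ref{C:Thompson}}

\begin{proof}[Proof of Corollary~\ref{C:Normal}]
The product $\E S$ is a saturated subsystem of $\F$ over $S$ which contains $\E$; see \cite[Chapter~8]{Asc11} and \cite{Hen13}. It is not solvable, since a series of strongly closed subgroups for $\E S$ would intersect $T$ in such a series for $\E$. By Theorem~\ref{T:Main}, $\Aut_{\E S}(S)$ contains an involution $t$.

The automorphisms $\phi\in\Aut_\F(S)$ with $[S,\phi]\leq T$ and $\phi|_T\in\Aut_\E(T)$ form a normal subgroup $A$ of $\Aut_\F(S)$. The description of $\E S$ by generators in \cite{Hen13} (see also \cite[Section~5]{Hen21}) shows that $\Aut_{\E S}(S)\leq A\Inn(S)$. Hence $t\in A$.
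\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Thompson}]
We have $\Out_\F(S)=1$. So by Theorem~\ref{T:Main}, $\F=\F_S(G)$ for a group $G$ with $N_G(S)=S$. By \cite[Theorem~1.1]{GMN}, a finite group with a self-normalizing Sylow $p$-subgroup is solvable, unless $p=3$ and it has a composition factor $L_2(3^f)$ with $f>1$ a power of $3$. This gives the second assertion.

A simple quotient of $G$ also has a self-normalizing Sylow $p$-subgroup, which the groups $L_2(3^f)$ just mentioned do not have. So this quotient is cyclic of order $p$. Thus $S\cap O^p(G)<S$, and $O^p(\F)\neq\F$.
\end{proof}

\end{document}
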